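\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\renewcommand{\aa}{\boldsymbol a}
\newcommand{\bb}{\mathrm b}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\begin{document}

\title{A short proof of the moment bounds for the corrector\\
  in a percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
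  Lamacz, Neukamm and Otto proved that in dimensions $d>2$ a stationary
  corrector exists, and has moments of every order, for a class of random
  conductances on $\Z^d$ that may vanish with positive probability. We give a
  short, self-contained proof of their theorem in its general form, and remove
  one of its hypotheses. Resampling a conductance reduces the problem to a
  slightly weighted energy estimate for the Green's function. We obtain this
  estimate from the maximum principle and the Sobolev inequality of the
  unweighted lattice.
  \medskip

  \noindent{\bf Keywords:} stochastic homogenization, degenerate conductances,
  corrector, spectral gap.
\end{abstract}

\section{Introduction}

Let $\B^d$ be the set of nearest-neighbor bonds of $\Z^d$, $d>2$, and let
$\expec{\cdot}$ be a shift-invariant probability measure on the space
$\Omega=[0,1]^{\B^d}$ of conductance fields $\aa$. For a fixed unit vector
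$e\in\R^d$, the \textit{corrector equation} is
\begin{equation}\label{eq:cor}
  \nabla^*\big(\aa(\nabla\phi+e)\big)=0\qquad\text{in }\Z^d.
\end{equation}
Its solution determines the effective conductivity of the medium. The
qualitative theory of homogenization \cite{PV,Ku} provides a solution whose
gradient is stationary. Gloria and Otto \cite{GO} showed that $\phi$ itself can
be chosen stationary, with finite moments of every order, if the conductances
are uniformly elliptic and i.i.d.

Lamacz, Neukamm and Otto \cite{LNO} extended this to conductances that may
vanish. Their main example is the following measure $\expec{\cdot}_\lambda$:
\begin{equation}\label{eq:model}
  \begin{aligned}
    &\text{Bonds in direction $e_1$ have conductance $1$. The other
      conductances are}\\
    &\text{independent, and equal $1$ with probability $\lambda$ and $0$
      otherwise.}
  \end{aligned}
\end{equation}

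\paragraph{Theorem (Lamacz, Neukamm, Otto).}
For $d>2$ and $0<\lambda\leq1$ there is a stationary random field $\phi$ that
solves \eqref{eq:cor} almost surely under $\expec{\cdot}_\lambda$ and satisfies
\begin{equation*}
  \expec{|\phi|^p}_\lambda^{\frac1p}\leq C(p,\lambda,d)
  \qquad\text{for all }1\leq p<\infty.
\end{equation*}

They deduce this from a bound on the modified corrector that holds for a general
class of ensembles, not necessarily of product form
\cite[Theorem~1]{LNO}. The purpose of this paper is to give a short proof of
that general bound, which is Theorem~\ref{T1} below. One of the original
hypotheses, called (A2+) in \cite{LNO}, turns out to be unnecessary.
\medskip

{\bf Relation to earlier proofs.}
We keep the scheme of \cite{GO,LNO}. A spectral gap estimate, a tool brought to
homogenization by Naddaf and Spencer \cite{NS}, bounds a moment of $\phi$ by a
slightly higher moment of $\nabla\phi$. A Caccioppoli inequality in probability
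then closes the estimate. From \cite{LNO} we also take the idea of replacing
ellipticity by a comparison along shortest paths. The two longest parts of the
proof in \cite{LNO} are avoided.
\begin{itemize}
\item \textit{Dependence on one conductance.} In \cite[Lemmas~3 and~7--9]{LNO}
  the effect of changing a conductance is compared with the classical partial
  derivative. This involves differential equations for the mixed second
  derivatives of the Green's function, and it is the reason for (A2+). We use
  the resolvent identity \eqref{eq:resolvent} instead. It contains the corrector
  of the resampled field, but since that field has the original law, there is
  no need to compare the two correctors.
\item \textit{The Green's function $G$.} In \cite[Proposition~1 and
  Lemmas~10--11]{LNO} the optimal decay of $\nabla G$ on dyadic annuli is derived
  from an oscillation estimate and a degenerate Caccioppoli inequality in space.
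  We only need $\sum|x|^\e|\nabla G|^2$ to be controlled for one $\e>0$. This is
  much less precise, and it follows by truncating $G$ at its maxima over
  spheres, see Proposition~\ref{P1}.
\end{itemize}
In addition, one pointwise inequality takes the place of the two coercivity
estimates of \cite{LNO}.

Corrector bounds for degenerate conductances have since been proved in other
ways. Giunti and Mourrat \cite{GM} and Andres and Neukamm \cite{AN} combine the
semigroup method of \cite{GNO} with heat kernel estimates. Dario \cite{Da}
treats the supercritical percolation cluster by renormalization, large-scale
regularity and resampling of bonds. Gloria and Qi \cite{GQ} treat positive,
possibly unbounded i.i.d.\ conductances by means of quenched and annealed Meyers
estimates. These papers contain results that we do not recover, such as decay
rates for the semigroup or finer stochastic integrability. The present proof
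uses none of their regularity theory. For uniformly elliptic coefficients,
weighted estimates on $\nabla G$ were used to bound the corrector in \cite{BMN}.
\medskip

{\bf Connection to anchored isoperimetry.}
The proof of Proposition~\ref{P1} adapts an idea from the study of random walks
on graphs. By the maximum principle the superlevel sets of $G$ are connected and
contain the pole. Hence an isoperimetric inequality for such ``anchored'' sets
suffices to bound $G$; see Delmotte and Rau \cite{DR}, and \cite{LMS} for related
resistance bounds. In our setting the degeneracy within distance $R$ of the pole
costs a factor $R^\e$. A superlevel set that reaches distance $R$ has at least
$R$ points, so the Sobolev inequality gains a factor $R^{1/3}$, which outweighs
this loss. Testing the equation with truncations of $G$ is classical \cite{St}
and is also done in \cite{LNO}.
\medskip

{\bf Structure of the paper.}
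Section~\ref{S2} describes the setting. In Section~\ref{S3} we state the general
theorem and derive it from four auxiliary results, which are proved in
Section~\ref{S4}. Beyond textbook analysis and probability we use only the
Sobolev inequality \eqref{eq:sob} and, to verify the hypotheses for the model
\eqref{eq:model}, the Efron--Stein inequality.
\medskip

The following notation is used:
\begin{itemize}
\item $e_1,\dots,e_d$ are the coordinate vectors, $\bb_i:=\{0,e_i\}$, and
  $\N:=\{1,2,\dots\}$;
\item a bond is written $\bb=\{x_\bb,y_\bb\}$ with
  $y_\bb-x_\bb\in\{e_1,\dots,e_d\}$, and $e(\bb):=e\cdot(y_\bb-x_\bb)$;
\item $r(x):=1+\max_i|x_i|$ for $x\in\Z^d$, and
  $r(\bb):=\min\{r(x_\bb),r(y_\bb)\}$ for $\bb\in\B^d$;
\item $\|f\|_q:=\expec{|f|^q}^{1/q}$ for a random variable $f$;
\item $\lesssim$ stands for $\leq$ up to a multiplicative constant, which never
  depends on $\aa$ or on the regularization parameter $T$.
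\end{itemize}

\section{General framework}\label{S2}

\subsection{Calculus on the lattice}

For $u:\Z^d\to\R$ and $F:\B^d\to\R$ put
\begin{equation*}
  \nabla u(\bb):=u(y_\bb)-u(x_\bb),\qquad
  \nabla^*F(x):=\sum_{i=1}^d\big(F(\{x-e_i,x\})-F(\{x,x+e_i\})\big).
\end{equation*}
Then $\sum_{\B^d}F\,\nabla u=\sum_{\Z^d}u\,\nabla^*F$ if one of $u,F$ is
summable and the other is bounded. Moreover,
\begin{equation}\label{eq:operator}
  \nabla^*(\aa\nabla u)(x)
  =\sum_{y:\,\{x,y\}\in\B^d}\aa(\{x,y\})\big(u(x)-u(y)\big).
\end{equation}
For $d>2$ and finitely supported $v:\Z^d\to\R$, the Sobolev inequality states
that $\|v\|_{\ell^{2d/(d-2)}}\leq C(d)\|\nabla v\|_{\ell^2}$. (It is the
Euclidean inequality \cite[Section~5.6.1]{Ev} applied to the piecewise
multilinear interpolation of $v$.) Since $\frac{2d}{d-2}\leq6$, it implies
\begin{equation}\label{eq:sob}
  \Big(\sum_{\Z^d}v^6\Big)^{\frac13}\lesssim\sum_{\B^d}|\nabla v|^2.
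\end{equation}
The condition $d>2$ enters only through this inequality.

\subsection{Random conductances}

We give $\Omega$ the product topology and its Borel $\sigma$-algebra, and write
$\expec{\cdot}$ both for a probability measure on $\Omega$ and for its
expectation. The \textit{chemical distance} is
\begin{equation*}
  \dist_{\aa}(x,y):=\inf_\pi\sum_{\bb\in\pi}\frac1{\aa(\bb)}\in[0,\infty],
\end{equation*}
where $\pi$ runs through the lattice paths from $x$ to $y$. Let
$\expec{\cdot}_\bb$ be the conditional expectation given all conductances except
$\aa(\bb)$. The \textit{vertical derivative} of a random variable $f$ is
$\frac{\partial f}{\partial\bb}:=f-\expec{f}_\bb$.

\begin{assumption}\label{A}
  There are $\rho>0$ and $\Lambda:[1,\infty)\to[0,\infty)$ such that the
  following hold.
  \begin{itemize}
  \item[(A1)] (\textit{Stationarity}). For each $z\in\Z^d$ the fields $\aa$ and
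    $\aa(\cdot+z)$ have the same law.
  \item[(A2)] (\textit{Moments}). $\|\dist_{\aa}(0,e_i)\|_p\leq\Lambda(p)$ for
    $1\leq p<\infty$ and $i=1,\dots,d$.
  \item[(A3)] (\textit{Spectral gap}). Every $f\in L^2(\Omega)$ satisfies
    \begin{equation*}
      \expec{(f-\expec{f})^2}\leq\frac1\rho\sum_{\bb\in\B^d}
      \expec{\Big(\frac{\partial f}{\partial\bb}\Big)^2}.
    \end{equation*}
  \end{itemize}
\end{assumption}

This is \cite[Assumption~1]{LNO} without the condition (A2+), which requires
(A2) to remain true when the bond $\bb_i$ is deleted.

\begin{lemma}\label{L:model}
  The measure $\expec{\cdot}_\lambda$ of \eqref{eq:model} satisfies
  Assumption~\ref{A} with $\rho=1$ and with $\Lambda$ depending only on
  $\lambda$.
\end{lemma}

\begin{proof}
  It is a product measure whose factors depend only on the direction of the
  bond, so (A1) holds. The Efron--Stein inequality \cite{ES,Ste} is the
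  statement that product measures satisfy (A3) with $\rho=1$; it passes from
  finite to countable products by martingale convergence. Finally,
  $\dist_{\aa}(0,e_1)=1$. For $i\geq2$ let $J$ be the least $j\geq0$ with
  $\aa(\bb_i+je_1)=1$. Going to that bond in direction $e_1$, crossing it and
  returning shows that $\dist_{\aa}(0,e_i)\leq2J+1$. The event $\{J\geq k\}$ has
  probability $(1-\lambda)^k$, and (A2) follows.
\end{proof}

A random field $u$ on $\Z^d$ or on $\B^d$ is \textit{stationary} if
$u(\aa(\cdot+z),\cdot)=u(\aa,\cdot+z)$ almost surely for each $z\in\Z^d$. For a
stationary field on $\Z^d$, moments refer to the value at the origin. If $u$ and
$F$ are stationary and square integrable, then (A1) gives
\begin{equation}\label{eq:ibp}
  \expec{u\,\nabla^*F}=\sum_{i=1}^d\expec{(F\,\nabla u)(\bb_i)}.
\end{equation}

\section{Main result}\label{S3}

For $T>0$ we consider the usual regularization of \eqref{eq:cor},
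\begin{equation}\label{eq:modcor}
  \frac1T\phi_T+\nabla^*\big(\aa(\nabla\phi_T+e)\big)=0\qquad\text{in }\Z^d.
\end{equation}
It can be solved for every $\aa\in\Omega$. Indeed, by \eqref{eq:operator},
\begin{equation*}
  L:=\frac1T+\nabla^*\aa\nabla=\Big(\frac1T+2d\Big)-K,
\end{equation*}
where $K$ is a symmetric matrix with non-negative entries and row sums $2d$. So
the Neumann series for $L^{-1}$ converges on $\ell^1(\Z^d)$ and on
$\ell^\infty(\Z^d)$, uniformly in $\aa$, and it preserves positivity.

\begin{definition}
  The \textit{modified corrector} is $\phi_T:=-L^{-1}\nabla^*(\aa e)$. The
  \textit{Green's function} is $G_T:=L^{-1}\delta$, where $\delta$ is the
  indicator function of the origin.
\end{definition}

The values of both functions depend continuously on $\aa$. The function $G_T$ is
non-negative and summable. The field $\phi_T$ is stationary and, for fixed $T$,
bounded on $\Omega\times\Z^d$. By \eqref{eq:ibp} with $u=1$ we have
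$\expec{\phi_T}=0$. Also by \eqref{eq:ibp}, the difference $u$ of two stationary,
square integrable solutions of \eqref{eq:modcor} satisfies
$\frac1T\expec{u^2}\leq0$. Thus $\phi_T$ is the only such solution, and our
definition agrees with that of \cite{LNO}.

\begin{theo}[Uniform moment bounds]\label{T1}
  Suppose that $d>2$ and that Assumption~\ref{A} holds. For every
  $1\leq p<\infty$ there is a constant $C=C(p,\Lambda,\rho,d)$ such that
  \begin{equation*}
    \expec{|\phi_T|^p}^{\frac1p}\leq C\qquad\text{for all }T>0.
  \end{equation*}
\end{theo}

Letting $T\to\infty$ gives the next statement, see Section~\ref{S:cor}. By
Lemma~\ref{L:model} it contains the theorem of the introduction.

\begin{corollary}\label{C1}
  Under the hypotheses of Theorem~\ref{T1}, equation \eqref{eq:cor} has exactly
  one stationary, square integrable solution $\phi$ with $\expec{\phi}=0$. It
  satisfies $\|\phi\|_p\leq C(p,\Lambda,\rho,d)$ for all $1\leq p<\infty$.
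\end{corollary}

In particular, for $\theta>0$ and $p>\max\{1,d/\theta\}$ the sum
$\sum_x r(x)^{-\theta p}|\phi(x)|^p$ has finite expectation. Hence
$|\phi(x)|=o(|x|^\theta)$ almost surely, which is the growth estimate noted in
\cite{LNO}.

\subsection{Outline and proof of Theorem~\ref{T1}}

We start with the only step that uses the spectral gap.

\begin{lemma}[Sensitivity estimate]\label{L:sens}
  Assume (A1) and (A3). For every odd $p\in\N$,
  \begin{equation*}
    \|\phi_T\|_{2p}^2\leq\frac{4p^2}{\rho}
    \Big\|\sum_{\B^d}|\nabla G_T|^2H\Big\|_p,
    \qquad\text{where}\quad
    H(\bb):=\expec{|\nabla\phi_T(\bb)+e(\bb)|^2}_\bb .
  \end{equation*}
\end{lemma}

We would like to pull $H$ out of the sum. Its supremum is not controlled, but
high moments control its supremum against a small power of $r$. For
$F:\B^d\to[0,\infty]$ set
\begin{equation*}
  \M F:=\sup_{\bb\in\B^d}r(\bb)^{-\e}F(\bb),\qquad\text{where }\e:=\frac1{12}.
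\end{equation*}
We have $(\M F)^q\leq\sum_{\B^d}r^{-\e q}F^q$. For random $F$ this gives
\begin{equation}\label{eq:union}
  \|\M F\|_q\leq C(q,d)\sup_{\bb\in\B^d}\|F(\bb)\|_q\qquad\text{if }q>12d.
\end{equation}
We shall apply \eqref{eq:union} to $H$ and to the square of the weight
\begin{equation*}
  \omega(\bb):=\dist_{\aa}(x_\bb,y_\bb)^{d+2}
\end{equation*}
introduced in \cite{LNO}. By (A1) and (A2), each moment of $\omega(\bb)$ is
bounded uniformly in $\bb$. This weight compensates for the lack of ellipticity
in the following sense.

\begin{lemma}[Pointwise coercivity]\label{L:path}
  Let $\kappa(\bb,\bb'):=r(x_\bb-x_{\bb'})^{-d-1}$. For all $\aa\in\Omega$, all
  $u:\Z^d\to\R$ and all bonds $\bb$ with $\omega(\bb)<\infty$,
  \begin{equation}\label{eq:path}
    |\nabla u(\bb)|\lesssim\omega(\bb)\sum_{\bb'\in\B^d}
    \kappa(\bb,\bb')\,|(\aa\nabla u)(\bb')|.
  \end{equation}
  Consequently, with $\frac1\infty=0$,
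  \begin{equation}\label{eq:coerc}
    \sum_{\B^d}\omega^{-2}|\nabla u|^2\lesssim\sum_{\B^d}\aa|\nabla u|^2.
  \end{equation}
  The constants depend only on $d$.
\end{lemma}

Replacing $H$ by $\M H$ in Lemma~\ref{L:sens} leaves a factor $r^\e$ in the sum.
The next estimate, which is deterministic, shows that the Green's function can
absorb it.

\begin{prop}[Weighted energy estimate]\label{P1}
  Let $d>2$. For all $\aa\in\Omega$ and $T>0$,
  \begin{equation*}
    \sum_{\B^d}r^\e|\nabla G_T|^2\lesssim\big(\M(\omega^2)\big)^2,
  \end{equation*}
  with a constant that depends only on $d$.
\end{prop}

Finally, we need to return from $\nabla\phi_T$ to $\phi_T$ with an exponent
smaller than one. The inequality that achieves this is due to
\cite[Lemma~2.7]{GO} and, for degenerate conductances, to \cite[Lemma~6]{LNO}.
We include a short version of their argument.

\begin{lemma}[Caccioppoli inequality in probability]\label{L:cacc}
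  Assume (A1) and (A2). For all $p\in\N$ and $\bb\in\B^d$,
  \begin{equation*}
    \|\nabla\phi_T(\bb)\|_{2p+1}\lesssim\|\phi_T\|_{2p}^{\frac p{p+1}},
  \end{equation*}
  with a constant that depends only on $p$, $\Lambda$ and $d$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T1}]
  By Jensen's inequality it is enough to bound $\|\phi_T\|_{2p}$ for odd
  integers $p>12d$. Lemma~\ref{L:sens}, Proposition~\ref{P1} and H\"older's
  inequality with $\frac1p=\frac1{p(2p+1)}+\frac1{p+1/2}$ give
  \begin{equation*}
    \|\phi_T\|_{2p}^2
    \lesssim\big\|\big(\M(\omega^2)\big)^2\,\M H\big\|_p
    \leq\|\M(\omega^2)\|_{2p(2p+1)}^2\;\|\M H\|_{p+\frac12}.
  \end{equation*}
  The first factor is $\lesssim1$ by \eqref{eq:union}, (A1) and (A2). For the
  second factor we use \eqref{eq:union}, the conditional Jensen inequality and
  Lemma~\ref{L:cacc}:
  \begin{equation*}
    \|\M H\|_{p+\frac12}
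    \lesssim\sup_{\bb}\|\nabla\phi_T(\bb)+e(\bb)\|_{2p+1}^2
    \lesssim\|\phi_T\|_{2p}^{\frac{2p}{p+1}}+1.
  \end{equation*}
  Therefore $\|\phi_T\|_{2p}\lesssim\|\phi_T\|_{2p}^{p/(p+1)}+1$. Since $\phi_T$
  is bounded, $\|\phi_T\|_{2p}$ is finite, and we conclude that
  $\|\phi_T\|_{2p}\lesssim1$.
\end{proof}

\section{Proofs of the auxiliary results}\label{S4}

In Sections~\ref{S:sens}--\ref{S:cacc} we fix $T$ and abbreviate $\phi=\phi_T$
and $G=G_T$.

\subsection{Proof of Lemma~\ref{L:sens}}\label{S:sens}

\step{1} Changing one conductance.

Let $\aa,\aa'\in\Omega$ agree except at the bond $\bb$. A prime indicates that a
quantity is evaluated at $\aa'$ rather than at $\aa$. Subtracting the two
equations \eqref{eq:modcor} gives
$L(\phi'-\phi)=\nabla^*\big((\aa-\aa')(\nabla\phi'+e)\big)$. We multiply by $G$
and sum by parts, which is allowed because $G$ is summable and $\phi,\phi'$ are
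bounded:
\begin{equation}\label{eq:resolvent}
  \phi'(0)-\phi(0)=\big(\aa(\bb)-\aa'(\bb)\big)\,\nabla G(\bb)\,
  \big(\nabla\phi'(\bb)+e(\bb)\big).
\end{equation}

\step{2} Conclusion.

As in \cite{GO,GNO}, we apply the spectral gap estimate to a power. Since $p$ is
odd, the intermediate value theorem gives $c\in\R$ such that $\zeta:=\phi(0)-c$
satisfies $\expec{\zeta^p}=0$. From $\expec{\phi}=0$ we get
$|c|=|\expec{\zeta}|$, and hence $\|\phi\|_{2p}\leq2\|\zeta\|_{2p}$.

Fix $\bb$ and let $\aa'$ arise from $\aa$ by resampling $\aa(\bb)$. That is, the
two fields agree off $\bb$, and given these common values, $\aa(\bb)$ and
$\aa'(\bb)$ are independent and identically distributed. We continue to write
$\expec{\cdot}$ for the expectation. The pair $(\aa,\aa')$ has the same law as
$(\aa',\aa)$, and the conditional expectation of
$|\nabla\phi'(\bb)+e(\bb)|^2$ given $\aa$ is $H(\bb)$. We use the inequality
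$(s^p-t^p)^2\leq p^2(s^{2p-2}+t^{2p-2})(s-t)^2$, the symmetry of the pair, and
then \eqref{eq:resolvent} with $|\aa(\bb)-\aa'(\bb)|\leq1$:
\begin{align*}
  \expec{\Big(\frac{\partial(\zeta^p)}{\partial\bb}\Big)^2}
  =\frac12\expec{\big(\zeta^p-(\zeta')^p\big)^2}
  &\leq p^2\expec{\zeta^{2p-2}(\zeta-\zeta')^2}\\
  &\leq p^2\expec{\zeta^{2p-2}\,|\nabla G(\bb)|^2H(\bb)}.
\end{align*}
Now (A3) for $f=\zeta^p$ and H\"older's inequality yield
\begin{equation*}
  \|\zeta\|_{2p}^{2p}
  \leq\frac{p^2}\rho\Big\langle\zeta^{2p-2}\sum_{\B^d}|\nabla G|^2H\Big\rangle
  \leq\frac{p^2}\rho\,\|\zeta\|_{2p}^{2p-2}\,
  \Big\|\sum_{\B^d}|\nabla G|^2H\Big\|_p .
\end{equation*}
Together with $\|\phi\|_{2p}\leq2\|\zeta\|_{2p}<\infty$ this proves the lemma.
\qed

\subsection{Proof of Lemma~\ref{L:path}}

Let $D:=\dist_{\aa}(x_\bb,y_\bb)\in[1,\infty)$. Since $\aa\leq1$, a path $\pi$
has at most $\sum_{\pi}\aa^{-1}$ bonds. Hence the infimum defining $D$ is
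attained by a path $\pi$ with at most $D$ bonds, and
\begin{equation*}
  |\nabla u(\bb)|\leq\sum_{\bb'\in\pi}\frac1{\aa(\bb')}\,|(\aa\nabla u)(\bb')|
  \leq D\max_{\bb'\in\pi}|(\aa\nabla u)(\bb')|.
\end{equation*}
Every $\bb'\in\pi$ satisfies $r(x_\bb-x_{\bb'})\leq2D$, that is,
$1\leq(2D)^{d+1}\kappa(\bb,\bb')$. This gives \eqref{eq:path}.

The kernel $\kappa$ is symmetric and $\sum_{\bb'}\kappa(\bb,\bb')\lesssim1$. So
\eqref{eq:path}, the Cauchy--Schwarz inequality and $\aa^2\leq\aa$ imply
\begin{equation*}
  \omega(\bb)^{-2}|\nabla u(\bb)|^2
  \lesssim\sum_{\bb'\in\B^d}\kappa(\bb,\bb')\,\aa(\bb')|\nabla u(\bb')|^2 .
\end{equation*}
Summing over $\bb$ gives \eqref{eq:coerc}.
\qed

\subsection{Proof of Proposition~\ref{P1} -- the Green's function}

We may assume that $X:=\M(\omega^2)$ is finite. Below, $R$ denotes a positive
integer.

\step{1} Energy between two levels.

For $0\leq s\leq t$ let $v_{s,t}:=\min\{\max\{G-s,0\},\,t-s\}$. We claim that
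\begin{equation}\label{eq:levels}
  \sum_{\bb:\,r(\bb)<2R}|\nabla v_{s,t}(\bb)|^2\lesssim XR^\e(t-s).
\end{equation}
Indeed, $v=v_{s,t}$ is a non-decreasing, $1$-Lipschitz function of $G$, so
$|\nabla v|^2\leq\nabla v\,\nabla G$. Testing $LG=\delta$ with $v$, which takes
values in $[0,t-s]$, we find
\begin{equation*}
  \sum_{\B^d}\aa|\nabla v|^2\leq\sum_{\B^d}\aa\,\nabla v\,\nabla G
  =v(0)-\frac1T\sum_{\Z^d}v\,G\leq t-s.
\end{equation*}
Since $\omega(\bb)^2\leq X(2R)^\e$ when $r(\bb)<2R$, the claim follows from
\eqref{eq:coerc}.

\step{2} Decay of $G$.

Let $m_R:=\max\{G(x):r(x)\geq R\}$. As $G$ is non-negative and summable, the
maximum exists and decreases to $0$ as $R\to\infty$. We claim that
\begin{equation}\label{eq:decay}
  m_R\lesssim XR^{\e-\frac13}.
\end{equation}

First, $m_R$ is attained on the sphere $\{r=R\}$. This is clear if $m_R=0$. If
$m_R>0$, a maximizer $x$ with $r(x)>R$ would differ from the origin and have all
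its neighbors in $\{r\geq R\}$. By \eqref{eq:operator} we would get
$0=LG(x)\geq\frac1TG(x)>0$, which is absurd. It follows that each of the spheres
$\{r=1\},\dots,\{r=R\}$ contains a point where $G\geq m_R$.

Now take $v=v_{s,t}$ with $s=m_{2R}$ and $t=m_R$. We have just seen that $v$
equals $m_R-m_{2R}$ at $R$ points or more. It vanishes on $\{r\geq2R\}$, so it
has finite support and $\nabla v(\bb)=0$ when $r(\bb)\geq2R$. Hence
\eqref{eq:sob} and \eqref{eq:levels} give
\begin{equation*}
  R^{\frac13}(m_R-m_{2R})^2\lesssim\sum_{\B^d}|\nabla v|^2
  \lesssim XR^\e(m_R-m_{2R}).
\end{equation*}
Thus $m_R-m_{2R}\lesssim XR^{\e-\frac13}$. Adding these inequalities for
$R,2R,4R,\dots$ proves \eqref{eq:decay}.

\step{3} Conclusion.

On bonds with $r(\bb)\geq R$ we have $\nabla G=\nabla v_{0,m_R}$. By
\eqref{eq:levels} and \eqref{eq:decay},
\begin{equation*}
  \sum_{\bb:\,R\leq r(\bb)<2R}r(\bb)^\e|\nabla G(\bb)|^2
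  \lesssim XR^{2\e}m_R\lesssim X^2R^{3\e-\frac13}=X^2R^{-\frac1{12}}.
\end{equation*}
It remains to sum over $R=1,2,4,\dots$.
\qed

\subsection{Proof of Lemma~\ref{L:cacc}}\label{S:cacc}

For $s,t\in\R$ we have $t^{2p+1}-s^{2p+1}=\mu(s,t)(t-s)$, where
\begin{equation*}
  \mu(s,t):=(2p+1)\int_0^1\big(s+\tau(t-s)\big)^{2p}\,d\tau .
\end{equation*}
The function $\mu$ is continuous, homogeneous of degree $2p$ and positive away
from $(0,0)$. Therefore
\begin{equation}\label{eq:mu}
  (t-s)^{2p}\lesssim\mu(s,t)\lesssim s^{2p}+t^{2p}.
\end{equation}
Write $\mu(\bb):=\mu(\phi(x_\bb),\phi(y_\bb))$, so that
$\nabla(\phi^{2p+1})=\mu\nabla\phi$. Testing \eqref{eq:modcor} with
$\phi^{2p+1}$ by means of \eqref{eq:ibp} gives
\begin{equation*}
  \sum_{i=1}^d\expec{\big(\aa\mu\,\nabla\phi\,(\nabla\phi+e)\big)(\bb_i)}
  =-\frac1T\expec{\phi^{2p+2}}\leq0.
\end{equation*}
On every bond,
$2\nabla\phi\,(\nabla\phi+e)=|\nabla\phi|^2+|\nabla\phi+e|^2-e^2
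\geq|\nabla\phi|^2-1$. With \eqref{eq:mu} and $0\leq\aa\leq1$ we obtain
\begin{equation*}
  \sum_{i=1}^d\expec{|(\aa\nabla\phi)(\bb_i)|^{2p+2}}
  \lesssim\sum_{i=1}^d\expec{\big(\aa\mu|\nabla\phi|^2\big)(\bb_i)}
  \leq\sum_{i=1}^d\expec{\mu(\bb_i)}\lesssim\expec{\phi^{2p}}.
\end{equation*}
Finally, \eqref{eq:path}, the inequalities of H\"older and Minkowski, and
stationarity give
\begin{equation*}
  \|\nabla\phi(\bb)\|_{2p+1}
  \lesssim\|\omega(\bb)\|_{(2p+1)(2p+2)}\,
  \max_i\|(\aa\nabla\phi)(\bb_i)\|_{2p+2}
  \lesssim\|\phi\|_{2p}^{\frac p{p+1}},
\end{equation*}
where the norm of $\omega(\bb)$ is bounded by (A2).
\qed

\subsection{Proof of Corollary~\ref{C1}}\label{S:cor}

\step{1} Existence.

By Theorem~\ref{T1}, $\phi_T(\cdot,0)$ converges weakly in $L^2(\Omega)$ to some
$\psi$ along a sequence $T\to\infty$. The limit has mean zero. It inherits every
bound $\|\cdot\|_p\leq C$ of Theorem~\ref{T1}, because such a bound defines a
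closed convex subset of $L^2(\Omega)$. Set $\phi(\aa,x):=\psi(\aa(\cdot+x))$.
Shifts and multiplication by a conductance are bounded operators on
$L^2(\Omega)$, and $\frac1T\|\phi_T\|_2\to0$. So \eqref{eq:modcor} passes to the
limit, and $\phi$ solves \eqref{eq:cor} almost surely.

\step{2} Uniqueness.

Let $u$ be the difference of two solutions as in the statement. By
\eqref{eq:ibp}, $\sum_i\expec{(\aa|\nabla u|^2)(\bb_i)}=0$, and then
\eqref{eq:path} and (A2) give $\nabla u=0$ almost surely. Thus $f:=u(\cdot,0)$ is
shift invariant, and $\|\frac{\partial f}{\partial\bb}\|_2$ does not change when
$\bb$ is translated. If $g\in L^2(\Omega)$ depends on finitely many
conductances, then for all distant $\bb$ we have
\begin{equation*}
  \Big\|\frac{\partial f}{\partial\bb}\Big\|_2
  =\Big\|\frac{\partial(f-g)}{\partial\bb}\Big\|_2\leq\|f-g\|_2 .
\end{equation*}
Such functions $g$ are dense in $L^2(\Omega)$, so all vertical derivatives of $f$
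vanish. By (A3), $f=\expec{f}=0$.
\qed

\end{document}
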